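\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The discrete Riesz inequality by counting]{A counting proof of the discrete Riesz inequality on lattice graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the generalized Riesz inequality on $\Z^d$ of Hajaiej, Han and Hua, together with its case of equality. We reduce both statements to counting the pairs of points of two finite sets that lie within a given distance. On a line, the count is done by cutting a rectangle into hooks. The existence of the rearrangement follows from the decrease of one second moment. The proof is self-contained, treats all dimensions at once, and uses neither polarization nor continuity of the integrand.
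\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In $\R^d$, Schwarz rearrangement replaces each superlevel set of a nonnegative function by the centered ball of the same volume. The inequalities of Hardy--Littlewood, P\'olya--Szeg\H{o} and Riesz describe its effect on the basic functionals of analysis, and they reduce many variational problems to radial functions; see \cite{LL}. Versions with supermodular integrands were obtained in \cite{CZR,AL,BH}.

On $\Z$, one arranges the values of a function in decreasing order on the points $0,1,-1,2,-2,\dots$. The corresponding inequalities go back to Hardy, Littlewood, P\'olya and Gabriel \cite{Gab}, \cite[Chapter X]{HLP}. Pruss \cite{Pruss} treated regular trees, and Hajaiej \cite{Haj} studied $\Z$ by polarization. In higher dimensions a fixed order is not enough: Hajaiej, Han and Hua \cite{HHH} showed that no ordering of $\Z^2$ gives the P\'olya--Szeg\H{o} inequality in $l^2$. Modifying a construction of Shlapentokh-Rothman \cite{SR}, they defined $u^*=R_{\Z^d}u$ as the limit of repeated one-dimensional rearrangements along coordinate and diagonal lines (see Definition~\ref{def:R}). Rearrangements along lattice lines have since been applied to the isocapacitary problem \cite{CKM}.

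The main result of \cite{HHH} is the theorem below, which we restate and prove as Theorem~\ref{thm:riesz}. The notation is recalled in section 2.

\begin{theorem}[Generalized discrete Riesz inequality, {\cite[Theorem 1.2]{HHH}}]\label{thm:main}
Suppose that $H:\R_+\to\R_+$ is nonincreasing and that $G:\R_+\times\R_+\to\R_+$ is supermodular with $G(0,0)=0$. Then all admissible $u,v$ on $\Z^d$ satisfy
\[
\sum_{x,y\in\Z^d}G(u(x),v(y))H(d(x,y))\le\sum_{x,y\in\Z^d}G(u^*(x),v^*(y))H(d(x,y)).
\]
Assume in addition that $u=u^*$ and $\ran u=[a_1>a_2>\cdots]$, that $G$ is strictly supermodular, that $H(n)>H(n+1)$ for some $n\in\N$, and that the right-hand side is finite. Then the two sides are equal if and only if $v=v^*$.
\end{theorem}

The only earlier proof that we know is the one in \cite{HHH}. It relies on two separate convergence arguments. The first shows that $u^*$ exists. It follows the values of $u$ one at a time through convex hulls of orbits and an acyclic directed graph, and then traps the supports between diamonds and boxes. The second shows that iterated polarizations converge to the rearrangement on a line. It is combined with a two-point inequality, a computation of distances for each type of direction, and a further polarization argument for equality. Discontinuous integrands are referred to \cite{BH}.

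Our proof works with finite sets. By summation by parts, the theorem comes down to the following statement:
\begin{quote}
\emph{rearranging two finite sets $A,B\subset\Z^d$ does not decrease the number of pairs in $A\times B$ at distance at most $n$.}
\end{quote}
On a line this is a direct count (Lemma~\ref{lem:line}), which replaces the whole polarization argument. Equality is settled by testing against a single interval. The first convergence argument is replaced by one observation: every one-step rearrangement moves the points of a set as close as possible, within their lines, to the same point $\xi=(3^{-1},\dots,3^{-d})$. Hence the second moment about $\xi$ drops at each step that changes the set (Lemma~\ref{lem:exist}).

The tools are classical, and what we contribute is their combination into a short proof. The one-dimensional count is a case of the inequalities in \cite{Gab,HLP}; see also Lev \cite{Lev}. The closest earlier argument for it is that of Madiman, Wang and Woo \cite{MWW}, who derive such inequalities for sets from the strong Sperner property of products of chains. Our hooks are the symmetric chains of de Bruijn, van Ebbenhorst Tengbergen and Kruyswijk \cite{BTK}. The decomposition of a supermodular integrand over level sets is a discrete form of the one in \cite{CZR,AL}. Monotone moments are a standard way to prove convergence of symmetrizations; see \cite{BF}, and \cite{Lec} for a quadratic moment on $\Z$. From \cite{HHH} we keep the splitting into pairs of parallel lines, the separation of the terms $G(s,0)$ and $G(0,t)$, and the idea of detecting strict inequality on one line. No result from any of these works is assumed.

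Section 2 fixes notation. In section 3 we define the rearrangement and show that it exists. Section 4 contains the count, the proof of Theorem~\ref{thm:main}, and two consequences.

\section{Preliminaries}

\subsection{Lattice graphs and admissible functions}
Let $d\ge1$, $\N=\{0,1,2,\dots\}$ and $\R_+=[0,\infty)$. We write $x=(x^1,\dots,x^d)$ for points of $\R^d$, $e_1,\dots,e_d$ for the standard basis, and $|x|$ for the Euclidean norm. The graph distance on $\Z^d$ is $d(x,y)=\|x-y\|_1$. The cardinality of a set $A$ is $|A|$. Sums of nonnegative terms take values in $[0,\infty]$, and $0\cdot\infty=0$.

A nonnegative function $u$ is \emph{admissible} if its \emph{level sets} $\{u\ge t\}$, $t>0$, are finite. Its values are then bounded and have no positive accumulation point. Let $a_k$ be the $k$-th largest value of $u$, counted with multiplicity. The notation $\ran u=[a_1>a_2>\cdots]$ means that this sequence is strictly decreasing. Equivalently, $u$ has infinite support and takes no positive value twice.

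A function $G$ on $\R_+\times\R_+$ is \emph{supermodular} if
\[
G(s,t)-G(s',t)-G(s,t')+G(s',t')\ge0\qquad\text{whenever } s>s',\ t>t',
\]
and \emph{strictly supermodular} if this inequality is always strict.

\subsection{Schwarz rearrangement in one dimension}
Order $\Z$ and $\Z+\frac12$ as
\[
0,\,1,\,-1,\,2,\,-2,\,\dots\qquad\text{and}\qquad \tfrac12,\,-\tfrac12,\,\tfrac32,\,-\tfrac32,\,\dots
\]
An \emph{initial segment} consists of the first $k$ points, for some $k\in\N$. An \emph{interval} is a finite nonempty set of points that are consecutive on the real line. Both lists have the following properties.
\begin{enumerate}[(a)]
\item For every $c\in(0,\frac12)$, the distance to $c$ increases strictly along the list.
\item The nonempty initial segments are exactly the intervals with midpoint $0$ or $\frac12$.
\end{enumerate}
For an admissible $u$ on $\Z$ or $\Z+\frac12$, the function $R_\Z u$ takes the value $a_k$ at the $k$-th point. For a finite set $A$, let $R_\Z A$ be the initial segment with $|A|$ points. Then $\{R_\Z u\ge t\}=R_\Z\{u\ge t\}$ for all $t>0$.

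\section{Schwarz rearrangement on lattice graphs}

\subsection{Definition and well-definedness}
Let
\[
\vec E=\{e_i:1\le i\le d\}\cup\Big\{\frac{e_i\pm e_j}{2}:1\le i<j\le d\Big\}.
\]
For $e\in\vec E$ put $\hat e=e/|e|^2$, which is $e_i$ or $e_i\pm e_j$. An \emph{$e$-line} is a set $L=x+\Z\hat e$ with $x\in\Z^d$, and a \emph{line} is an $e$-line for some $e\in\vec E$. The coordinate $\langle e,\cdot\rangle$ identifies $L$ with $\Z$ or $\Z+\frac12$, and so orders it. The \emph{one-step rearrangement} $R_e$, of an admissible function or of a finite set, applies $R_\Z$ on every $e$-line. Thus
\begin{equation}\label{eq:level}
\{R_eu\ge t\}=R_e\{u\ge t\},\qquad t>0.
\end{equation}

\begin{definition}[\cite{HHH}]\label{def:R}
Fix once and for all a sequence $f_1,f_2,\dots$ in $\vec E$ in which every direction occurs infinitely often, and let $R^k=R_{f_k}\circ\cdots\circ R_{f_1}$. The \emph{Schwarz rearrangement} of an admissible $u$ is
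\[
u^*(x)=R_{\Z^d}u(x)=\lim_{k\to\infty}R^ku(x),\qquad x\in\Z^d.
\]
\end{definition}

In \cite{HHH} the sequence runs cyclically through $\vec E$. The limit depends on the sequence, but our proof works for every choice.

Let $\xi=(3^{-1},\dots,3^{-d})$. Then $0<\langle e,\xi\rangle<\frac12$ for all $e\in\vec E$. On an $e$-line we have $|x-\xi|^2=|\hat e|^2(\langle e,x\rangle-\langle e,\xi\rangle)^2+\text{const}$. By (a),
\begin{equation}\label{eq:order}
\text{\emph{every line is ordered by strictly increasing distance to $\xi$.}}
\end{equation}

\begin{lemma}\label{lem:exist}
\begin{enumerate}[(i)]
\item For a finite set $A\subset\Z^d$, the sequence $R^kA$ is eventually constant. Its final value $A^*$ has $|A|$ points and is fixed by every $R_e$.
\item For an admissible $u$, the limit $u^*$ exists. Its positive values are values of $u$, and $\{u^*\ge t\}=\{u\ge t\}^*$ for all $t>0$.
\end{enumerate}
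\end{lemma}

\begin{proof}
(i) By \eqref{eq:order}, the nonnegative integer $9^d\sum_{x\in A}|x-\xi|^2$ decreases strictly whenever $R_e$ changes $A$. So only finitely many steps change the set, and every direction occurs after the last of them.

(ii) By \eqref{eq:level} and (i), for each $t>0$ we have $\{R^ku\ge t\}=\{u\ge t\}^*$ for all large $k$. The bounded sequence $R^ku(x)$ therefore crosses each positive level only finitely often, so it converges. Its nonzero terms are values of $u$, and these have no positive accumulation point. Hence a positive limit is attained for all large $k$. It follows that $u^*(x)\ge t$ if and only if $R^ku(x)\ge t$ for all large $k$.
\end{proof}

\subsection{Schwarz symmetric functions}
If $u=u^*$, then by Lemma~\ref{lem:exist} every level set of $u$ is fixed by every $R_e$. So $u$ is nonincreasing along the order of each line. The next fact, also noted in \cite{HHH}, is needed only for the case of equality.

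\begin{lemma}\label{lem:positive}
If $u=u^*$ has infinite support, then $u>0$ on $\Z^d$.
\end{lemma}

\begin{proof}
Let $S=\{u>0\}$. With each point of a line, $S$ contains all earlier points of that line. In particular, $S$ contains every line that it meets in an infinite set.

Some coordinate, say $x^i$, is unbounded on $S$. Replacing a coordinate by $0$ does not lead out of $S$, so $S$ contains the $i$-th axis. Now let $L\subset S$ be an $e_i$-line and let $j\ne i$. For $x\in L$ with $x^i$ large, the point $x-e_i\pm e_j$ lies on a diagonal line through $x$ and is nearer to $\xi$ than $x$. By \eqref{eq:order} it belongs to $S$. Hence $L\pm e_j\subset S$. Repeating this, we find that $S$ contains every $e_i$-line.
\end{proof}

\section{Discrete rearrangement inequalities}

We begin in one dimension. For finite $A,B\subset\R$ and $r\ge0$, let
\[
P_r(A,B)=\big|\{(x,y)\in A\times B:\ |x-y|\le r\}\big|.
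\]

\begin{lemma}\label{lem:line}
Let each of $X,Y$ be $\Z$ or $\Z+\frac12$, and let $A\subset X$ and $B\subset Y$ be finite.
\begin{enumerate}[(i)]
\item $P_r(A,B)\le P_r(R_\Z A,R_\Z B)$ for every $r\ge0$.
\item The inequality is strict if $X=Y$, $r\in\N$, $B\ne R_\Z B$, and $A$ is the initial segment with $|B|+2r$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $A=\{x_1<\dots<x_a\}$ and $B=\{y_1<\dots<y_b\}$ are nonempty. Partition the pairs $(x_i,y_j)$ into the \emph{hooks} $\min(i,j)=k$, where $1\le k\le\min(a,b)$. The differences on the $k$-th hook,
\[
x_k-y_b<\dots<x_k-y_{k+1}<x_k-y_k<x_{k+1}-y_k<\dots<x_a-y_k,
\]
are $\ell=a+b-2k+1$ distinct points of $X-Y$, which is $\Z$ or $\Z+\frac12$.

When $A$ and $B$ are initial segments, every step in this chain equals $1$. The differences then form an interval, whose midpoint is
\[
\frac{(x_k-y_b)+(x_a-y_k)}2=\frac{x_1+x_a}2-\frac{y_1+y_b}2\in\Big[-\frac12,\frac12\Big]
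\]
by (b). The points of this interval have modulus at most $\ell/2$, and all other points of $X-Y$ have modulus at least $\ell/2$. So no $\ell$-point subset of $X-Y$ has more points in $[-r,r]$. Thus each hook of $R_\Z A\times R_\Z B$ contributes at least as much to $P_r$ as the corresponding hook of $A\times B$.

(ii) By (b), $A$ is the interval $R_\Z B$ extended by $r$ points at each end. A point $y\in X$ has at most $2r+1$ points of $A$ within distance $r$, with equality exactly when $y\in R_\Z B$. Since $B\not\subset R_\Z B$, we get $P_r(A,B)<(2r+1)|B|=P_r(A,R_\Z B)$.
\end{proof}

\begin{example}
For $A=\{0,5\}$ and $B=\{0,1,5\}$, the two hooks carry the differences $\{-5,-1,0,5\}$ and $\{0,4\}$. For $R_\Z A=\{0,1\}$ and $R_\Z B=\{-1,0,1\}$, they carry $\{-1,0,1,2\}$ and $\{0,1\}$.
\end{example}

For finite $A,B\subset\Z^d$ and $n\in\N$, let
\[
N_n(A,B)=\big|\{(x,y)\in A\times B:\ d(x,y)\le n\}\big|.
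\]

\begin{lemma}[Discrete Riesz inequality for finite sets]\label{lem:sets}
Let $A,B\subset\Z^d$ be finite and let $n\in\N$.
\begin{enumerate}[(i)]
\item $N_n(A,B)\le N_n(A^*,B^*)$.
\item If $B\ne B^*$, and $u=u^*$ with $\ran u=[a_1>a_2>\cdots]$, then $u$ has a value $s>0$ such that the inequality is strict for $A=\{u\ge s\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $e\in\vec E$ and two $e$-lines $L,L'$. For $x\in L$ and $y\in L'$,
\[
x-y=z+\tau\hat e,\qquad \tau=\langle e,x\rangle-\langle e,y\rangle,
\]
where $z\perp e$ depends only on $L$ and $L'$. The reflection in $e^\perp$ is a signed permutation of the coordinates, so the convex function $\tau\mapsto\|z+\tau\hat e\|_1$ is even. On $L\times L'$, the condition $d(x,y)\le n$ therefore either never holds or is equivalent to $|\tau|\le r$ for some $r\ge0$. By Lemma~\ref{lem:line}(i), applying $R_e$ to both sets does not decrease the contribution of $L\times L'$ to $N_n$. Summing over $L,L'$ gives $N_n(A,B)\le N_n(R_eA,R_eB)$, and finitely many such steps lead to $(A^*,B^*)$.

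(ii) Let $R_e$ be the first step of the iteration that changes $B$, and let $L$ be an $e$-line on which it does so. On $L\times L$ we have $z=0$ and $\tau\in\Z$, so we can take $r=\lfloor n/\|\hat e\|_1\rfloor$. By Lemma~\ref{lem:positive} and the hypothesis, $u$ is positive and injective, hence strictly decreasing along the order of $L$. Let $s$ be its value at the $(|B\cap L|+2r)$-th point of $L$. Then $A=\{u\ge s\}$ meets $L$ in the initial segment with $|B\cap L|+2r$ points, and no step changes $A$. By Lemma~\ref{lem:line}(ii), the step $R_e$ strictly increases the contribution of $L\times L$. By the proof of (i), no other pair of lines and no other step decreases the count.
\end{proof}

We can now prove Theorem~\ref{thm:main}. Write
\[
\I(u,v)=\sum_{x,y\in\Z^d}G(u(x),v(y))H(d(x,y)).
\]

\begin{theorem}[Generalized discrete Riesz inequality]\label{thm:riesz}
Let $G\ge0$ be supermodular with $G(0,0)=0$, let $H\ge0$ be nonincreasing, and let $u,v$ be admissible. Then $\I(u,v)\le\I(u^*,v^*)$.

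If moreover $u=u^*$, $\ran u=[a_1>a_2>\cdots]$, $G$ is strictly supermodular, $H(n)>H(n+1)$ for some $n\in\N$, and $\I(u^*,v^*)<\infty$, then equality holds if and only if $v=v^*$.
\end{theorem}

\begin{proof}
Choose a sequence $t_1>t_2>\cdots$ tending to $0$ that contains all positive values of $u$ and $v$. Put $A_i=\{u\ge t_i\}$ and $B_j=\{v\ge t_j\}$. By Lemma~\ref{lem:exist}, the positive values of $u^*$ and $v^*$ also lie in this sequence, and the corresponding level sets are $A_i^*$ and $B_j^*$. By Lemma~\ref{lem:sets}(i),
\[
D_{ijn}:=N_n(A_i^*,B_j^*)-N_n(A_i,B_j)\ge0.
\]
Let $u_m,v_m,u_m^*,v_m^*$ be obtained from $u,v,u^*,v^*$ by replacing all values below $t_m$ by $0$.

\underline{Step 1}: Summation by parts. Fix $m$, let $(s_1,\dots,s_{m+1})=(t_1,\dots,t_m,0)$, and set
\begin{align*}
c^m_{ij}&=G(s_i,s_j)-G(s_{i+1},s_j)-G(s_i,s_{j+1})+G(s_{i+1},s_{j+1})\ge0,\\
h_n&=H(n)-H(n+1)\ge0,\qquad\qquad h_\infty=\lim_{n\to\infty}H(n)\ge0.
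\end{align*}
Telescoping, and using $G(0,0)=0$, we have
\begin{align*}
G(u_m(x),v_m(y))&=G(u_m(x),0)+G(0,v_m(y))+\sum_{i,j\le m}c^m_{ij}\one_{A_i}(x)\one_{B_j}(y),\\
H(d(x,y))&=h_\infty+\sum_{n\in\N}h_n\one_{\{d(x,y)\le n\}}.
\end{align*}
All terms are nonnegative, so we may multiply and sum over $x,y$ to get
\[
\I(u_m,v_m)=C_m+\sum_{i,j\le m}\sum_{n\in\N}c^m_{ij}h_nN_n(A_i,B_j),
\]
where
\[
C_m=\sum_{z}H(\|z\|_1)\cdot\sum_x\big(G(u_m(x),0)+G(0,v_m(x))\big)+h_\infty\sum_{i,j\le m}c^m_{ij}|A_i||B_j|.
\]
The quantity $C_m\in[0,\infty]$ depends on $u,v$ only through the numbers $|A_i|$ and $|B_j|$, so it is the same for $u^*,v^*$. Therefore
\begin{equation}\label{eq:finite}
\I(u_m^*,v_m^*)=\I(u_m,v_m)+\sum_{i,j\le m}\sum_{n\in\N}c^m_{ij}h_nD_{ijn}.
\end{equation}

\underline{Step 2}: The inequality. Supermodularity gives $G(s,t)\ge G(s,0)+G(0,t)$, so replacing an argument by $0$ does not increase $G$. As $m$ grows, $u_m(x)$ equals $0$ up to some index and equals $u(x)$ from then on, and likewise for $v_m(y)$. Hence $G(u_m(x),v_m(y))$ is nondecreasing in $m$ and is eventually equal to $G(u(x),v(y))$. By monotone convergence, $\I(u_m,v_m)\to\I(u,v)$, and in the same way $\I(u_m^*,v_m^*)\to\I(u^*,v^*)$.

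For $i,j<m$, the coefficient $c_{ij}:=c^m_{ij}$ does not depend on $m$. Discarding the terms with $i=m$ or $j=m$ in \eqref{eq:finite} and letting $m\to\infty$, we obtain
\begin{equation}\label{eq:deficit}
\I(u^*,v^*)\ \ge\ \I(u,v)+\sum_{i,j\ge1}\sum_{n\in\N}c_{ij}h_nD_{ijn}\ \ge\ \I(u,v).
\end{equation}

\underline{Step 3}: The case of equality. Assume the additional hypotheses. If $v=v^*$, the two sides are the same sum. If $v\ne v^*$, then $B_j\ne B_j^*$ for some $j$. Choose $n$ with $h_n>0$. Lemma~\ref{lem:sets}(ii) gives an $i$ with $D_{ijn}>0$, and $c_{ij}>0$ by strict supermodularity. Since $\I(u^*,v^*)$ is finite, \eqref{eq:deficit} yields $\I(u,v)<\I(u^*,v^*)$.
\end{proof}

As in \cite{HHH}, two further inequalities are special cases. Let $\|\nabla u\|_p^p$ denote the sum of $|u(x)-u(y)|^p$ over the edges $xy$ of $\Z^d$.

\begin{corollary}[Discrete Hardy--Littlewood and P\'olya--Szeg\H{o} inequalities]
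Let $u,v$ be admissible. Then $\sum_xu(x)v(x)\le\sum_xu^*(x)v^*(x)$. If $u\in l^p(\Z^d)$ with $1\le p<\infty$, then $\|\nabla u^*\|_p\le\|\nabla u\|_p$.
\end{corollary}

\begin{proof}
For the first inequality take $G(s,t)=st$ and $H=\one_{\{0\}}$. For the second take $H=\one_{[0,1]}$ and $G(s,t)=s^p+t^p-|s-t|^p\ge0$, which is supermodular because $|\cdot|^p$ is convex. Then $\I(u,u)=2(2d+1)\|u\|_p^p-2\|\nabla u\|_p^p$, and $\|u^*\|_p=\|u\|_p$ by Lemma~\ref{lem:exist}.
\end{proof}

\end{document}
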